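\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\xx{{\bf x}}\def\yy{{\bf y}}\def\kk{{\bf k}}\def\pp{{\bf p}}\def\qq{{\bf q}}
\def\g{\gamma}\def\l{\lambda}\def\w{\omega}\def\e{\varepsilon}\def\s{\sigma}
\def\la{\langle}\def\ra{\rangle}\def\St{\mathrm{St}}\def\dd{\mathsf d}
\def\RR{\mathcal R}\def\NN{\mathcal N}\def\EE{\mathcal E}\def\SS{\mathcal S}
\def\GG{\mathcal G}\def\re{\operatorname{Re}}

\begin{document}
\title{Exact logarithmic corrections and spin--charge separation\\
in one-dimensional Fermi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading long distance behavior of the zero temperature
correlations of the weakly interacting extended Hubbard chain away from half
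filling. They factorize into a charge part and a spin part, each with its own
velocity. The logarithmic corrections to the response functions have exactly
the exponents $-3/2$ and $1/2$ predicted by Giamarchi and Schulz, the
amplitudes converge, and the same parameter $K$ appears in the critical
exponents and in the susceptibility. We also find the scaling limit of all the
Schwinger functions. The results hold uniformly for all weak short range
interactions whose renormalized backward coupling is nonnegative. When this
coupling vanishes, the logarithms are absent.
\end{abstract}

\section{Main Results}
\subsection{Introduction}

In one dimension an arbitrarily weak interaction changes the long distance
behavior of a Fermi gas at zero temperature. For electrons with a repulsive,
spin independent interaction, away from half filling, the physics literature
makes three precise predictions \cite{So,Ha,GS}.
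\begin{itemize}
\item[(a)] Charge and spin propagate with two different velocities, and the
correlations factorize accordingly.
\item[(b)] One number $K$ fixes all the critical exponents and, together with
the charge velocity, the susceptibility.
\item[(c)] Backward scattering multiplies the power laws by $(\log|\xx|)^{-3/2}$
in the singlet channels and by $(\log|\xx|)^{1/2}$ in the triplet channels,
whatever the strength of the interaction.
\end{itemize}
Prediction (c) is that of Giamarchi and Schulz \cite{GS}; see \cite{AGSZ} for
spin chains.

The strongest rigorous results known to us are those of Benfatto, Falco and
Mastropietro, which build on \cite{M05}. In \cite{I} they construct the
correlations of the extended Hubbard model at small coupling $\l$ and find
anomalous power laws with logarithmic corrections. The exponents of the
logarithms are located within $O(\l)$ of the values in (c), and are allowed to
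depend on the distance. The relative errors are small with $\l$, but are not
shown to vanish at infinity. In \cite{II} the power law exponents are expressed
through a parameter $K$, and the susceptibility through a second parameter
$\bar K$, which agrees with $K$ at first order. Property (a) is obtained for the
two-point function, up to an undetermined power of the logarithm; see also
\cite{BFM11}, where it is left open whether the same charge velocity appears in
the density correlation. Relation (b) is known for spinless fermions \cite{BM},
and (a) for a chiral model \cite{FM}. For the two-dimensional Coulomb gas, exact
logarithmic corrections were obtained in \cite{Fa}.

Here we prove (a), (b) and (c) at weak coupling. The difficulty is that the
forward scattering couplings do not flow to zero, so that one has to identify
their contribution to all orders. As in \cite{I,II}, we compare the lattice
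model with a continuum effective model with nonlocal interaction. We choose this
model so that, even with backward scattering, its correlations are an explicit
function times those of a pure spin model. The spin model has a single running
coupling, which tends to zero, and so the lowest order gives its logarithms
exactly. We then tune the effective model so that it agrees with the lattice
model up to power law corrections.

The factorization rests on the gauge argument of
\cite{Sch,DL,Fo}. The ultraviolet estimates follow \cite{Le,M07,II}, and the
formulation of the Renormalization Group (RG) in a Banach space follows
\cite{GK,GMR}. Besides standard determinant bounds, the one result that we take
from \cite{I,II} is the partial vanishing of the beta function, stated in
Proposition \ref{beta}.

\subsection{Extended Hubbard Model and Physical Observables}

On a ring of $L$ sites consider the Hamiltonian
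\begin{equation}\label{H}
H=-\frac12\sum_{x,s}(a^+_{x,s}a^-_{x+1,s}+a^+_{x+1,s}a^-_{x,s})
+\bar\mu\sum_x\rho^C_x+\sum_{x,y}U(x-y)\rho^C_x\rho^C_y ,
\end{equation}
where $\rho^C_x=\sum_{s=\pm}a^+_{x,s}a^-_{x,s}$ and $x-y$ is reduced to
$[-L/2,L/2]$. The potential $U$ is real and even. We fix $\kappa>0$ and put
\[
\l=\sum_{x\in\mathbb Z}|U(x)|e^{\kappa|x|},\qquad
\hat U(p)=\sum_{x\in\mathbb Z}U(x)e^{ipx}.
\]
The spin, singlet Cooper and triplet Cooper densities are those of \cite{I}:
\[
\rho^{S_i}_x=\sum_{s,s'}a^+_{x,s}\s^{(i)}_{ss'}a^-_{x,s'},\quad
\rho^{SC}_x=\frac12\sum_{\e,s}s\,a^\e_{x,s}a^\e_{x,-s},\quad
\rho^{TC_i}_x=\frac12\sum_{\e,s,s'}a^\e_{x,s}\tilde\s^{(i)}_{ss'}a^\e_{x+1,s'} .
\]
Here $\s^{(i)}$ are the Pauli matrices, $\tilde\s^{(1)}={\rm diag}(1,0)$,
$\tilde\s^{(2)}=\s^{(1)}$ and $\tilde\s^{(3)}={\rm diag}(0,1)$.

For $\xx=(x,x_0)$ let $O_\xx=e^{x_0H}O_xe^{-x_0H}$. We denote by
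$\la{\bf T}\,\cdot\,\ra$ the time ordered Gibbs expectation at inverse
temperature $\beta$, in the limit $L\to\infty$ followed by $\beta\to\infty$.
The two-point function and the (truncated) response functions are
\[
S_2(\xx)=\la{\bf T}a^-_{\xx,s}a^+_{{\bf 0},s}\ra,\qquad
\Omega_\alpha(\xx)=\la{\bf T}\rho^\alpha_\xx;\rho^\alpha_{\bf 0}\ra .
\]

\subsection{The non interacting case}

If $U=0$ and $\bar\mu=\cos p_F$, the large distance behavior is obtained by
substituting
\begin{equation}\label{naive}
a^\e_{\xx,s}\longrightarrow\sum_{\w=\pm}e^{i\e\w p_Fx}\psi^\e_{\xx,\w,s}
\end{equation}
and applying the Wick rule with
$\la\psi^-_{\xx,\w,s}\psi^+_{{\bf 0},\w,s}\ra=[2\pi(vx_0+i\w x)]^{-1}$, where
$v=v_F:=\sin p_F$. For general $v$ we denote this Wick expectation by
$\la\cdot\ra_{0,v}$.

\subsection{The interacting case}

Given $g\ge0$, $K>0$ and two velocities $v_\rho,v_\s$, put
\begin{gather*}
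z_\rho=v_\rho x_0+ix,\qquad z_\s=v_\s x_0+ix,\qquad \eta=\tfrac14(K+K^{-1}-2),\\
\ell=1+g\log|\xx|,\qquad \RR=\frac{g\log(2\ell)}{\ell}+|\xx|^{-1/10}.
\end{gather*}
Note that $\RR\to0$ as $|\xx|\to\infty$, uniformly in $g$. We write
$\sqrt{z_\rho z_\s}$ for $z_\s(z_\rho/z_\s)^{1/2}$, with the principal branch.

\begin{theorem}\label{main}
Let $p_F\in(0,\pi)$, $p_F\ne\pi/2$. There are $\l_0>0$ and continuous real
functions $\nu,g,K,v_\rho,v_\s$ of $U$, defined for $\l\le\l_0$, with
$\nu=O(\l)$, $v_\s=v_F+O(\l)$ and
\begin{equation}\label{first}
\begin{gathered}
g=\frac{2\hat U(2p_F)}{\pi v_F}+O(\l^2),\qquad
K=1-\frac{2\hat U(0)-\hat U(2p_F)}{\pi v_F}+O(\l^2),\\
v_\rho-v_\s=\frac2\pi\hat U(0)+O(\l^2),
\end{gathered}
\end{equation}
such that the following holds. If $g\ge0$ and $\bar\mu=\cos p_F+\nu$, the
limiting correlations exist and, for large $|\xx|$,
\begin{align}
S_2(\xx)&=\frac{A}{\pi|z_\rho|^{\eta}}
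\Big[\re\frac{e^{-ip_Fx}}{\sqrt{z_\rho z_\s}}+\frac{O(\RR)}{|\xx|}\Big],\label{S2}\\
\Omega_C(\xx)&=\frac{K}{\pi^2}\re\frac1{z_\rho^2}
+\frac{A_C\,\ell^{-3/2}}{\pi^2|z_\rho|^K|z_\s|}\big[\cos 2p_Fx+O(\RR)\big],\label{OC}\\
\Omega_{S_i}(\xx)&=\frac1{\pi^2}\re\frac1{z_\s^2}+\frac{O(\RR)}{|\xx|^2}
+\frac{A_S\,\ell^{1/2}}{\pi^2|z_\rho|^K|z_\s|}\big[\cos 2p_Fx+O(\RR)\big],\label{OS}\\
\Omega_{SC}(\xx)&=-\frac{A_{SC}\,\ell^{-3/2}}{\pi^2|z_\rho|^{1/K}|z_\s|}\big[1+O(\RR)\big]
-\frac{\tilde A_{SC}}{\pi^2|z_\rho|^{4\eta}}
\Big[\cos(2p_Fx)\re\frac1{z_\rho^2}+\frac{O(\RR)}{|\xx|^2}\Big],\label{OSC}\\
\Omega_{TC_i}(\xx)&=-\frac{t_iv_F^2A_{TC}\,\ell^{1/2}}{\pi^2|z_\rho|^{1/K}|z_\s|}
\big[1+O(\RR)\big].\label{OTC}
\end{align}
Here $t_1=t_3=1/2$ and $t_2=1$, as in the free gas. The amplitudes
$A,A_C,A_S,A_{SC},\tilde A_{SC},A_{TC}$ are real constants of the form $1+O(\l)$.
Moreover, the Fourier transform of $\Omega_C$ satisfies, as $\pp=(p,p_0)\to0$,
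\begin{equation}\label{susc}
\hat\Omega_C(\pp)=\frac{2K}{\pi v_\rho}\,\frac{v_\rho^2p^2}{p_0^2+v_\rho^2p^2}+o(1).
\end{equation}
All error bounds depend only on $p_F$ and $\kappa$.
\end{theorem}

To describe the other Schwinger functions, define
\begin{equation}\label{Gbar}
\bar\Gamma_{++}=\overline{\bar\Gamma_{--}}=\frac12\log\frac{z_\rho}{z_\s}+\eta\log|z_\rho|,
\qquad
\bar\Gamma_{+-}=\bar\Gamma_{-+}=\frac{K^{-1}-K}4\log|z_\rho| .
\end{equation}

\begin{theorem}\label{multi}
Under the same hypotheses, let $n,M\ge1$ and suppose that
$R\le|\xx_i-\xx_j|\le MR$ for $1\le i<j\le 2n$. Then, for large $R$,
\begin{align*}
\Big\la{\bf T}\prod_{i=1}^{2n}a^{\e_i}_{\xx_i,s_i}\Big\ra
={}&A^n\sum_{\w_1,\dots,\w_{2n}}e^{ip_F\sum_i\e_i\w_ix_i}
\Big\la\prod_i\psi^{\e_i}_{\xx_i,\w_i,s_i}\Big\ra_{0,v_\s}
\prod_{i<j}e^{\e_i\e_j\bar\Gamma_{\w_i\w_j}(\xx_i-\xx_j)}\\
&+O_{n,M}\big(R^{-n(1+\eta)}\RR\big),
\end{align*}
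with $\RR$ evaluated at $|\xx|=R$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The condition $g\ge0$ holds whenever $\hat U(2p_F)\ge C\l^2$. The function
$\nu$ is also continuous in $p_F$ (\S\ref{tuning}), so one can solve
$\bar\mu=\cos p_F+\nu$ for $p_F$. Hence the theorems cover the range of
Theorem 1.1 of \cite{I}, where $U$ is a small positive multiple of a fixed $v$
with $\hat v(2\arccos\bar\mu)>0$, and $\bar\mu\ne0$. This includes the repulsive
Hubbard model, for which $v_\rho>v_\s$.
\item Unlike the threshold in \cite{I}, $\l_0$ does not depend on the shape of the
potential. The boundary $g=0$ is included. On it $\ell=1$, and the power laws
are pure, with power law errors.
\item By \eqref{susc} the susceptibility is $2K/(\pi v_\rho)$. This is Haldane's
relation, that is $\bar K=K$ when $\bar K$ is normalized to $1$ in the free gas.
\item We prove nothing for $g<0$, where the flow leaves the weak coupling region
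and a spin gap is expected. Half filling and strong coupling also remain open.
\end{enumerate}

\section{RG Analysis}\label{RG}

The auxiliary parameters are chosen in this order: the scaling parameter $\g$
large, a Lipschitz constant $\theta$ small, a radius $r$ large, and $\l_0$ small.
A constant $C$ may depend on $\g,\theta,r$. A constant $C_0$ may depend on $\g$,
but not on $\theta$ or $r$.

\subsection{Functionals and norms}

We use Grassmann fields $\psi_\xi=\psi^\e_{\xx,\w,s}$ and functionals
$A=\sum_n\int A_n(\xi_1,\dots,\xi_n)\psi_{\xi_1}\cdots\psi_{\xi_n}$ with
antisymmetric kernels. We call $n$ the number of legs; integrals include sums
over indices. Let $\St$ be the length of the shortest tree connecting a set of
points. A \emph{potential} is an even functional, without constant term, with norm
\[
\|A\|_r=\sum_nr^n\max_i\sup_{\xi_i}\int|A_n|\,e^{\sqrt{\St(\xx_1,\dots,\xx_n)}}
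\prod_{j\ne i}d\xi_j .
\]
For a functional \emph{pinned} at a finite set $P$ we use instead
\[
\|A\|_r=\sum_{n\ge0}r^n\int|A_n|\,e^{\sqrt{\St(P\cup\{\xx_1,\dots,\xx_n\})}}\prod_jd\xi_j .
\]
We write $\|A\|=\|A\|_r$, and $\|A\|'$ for the norm with radius $r/2$ and weight
$e^{\frac12\sqrt\St}$.

A covariance $G$, pairing $\psi^-$ with $\psi^+$, is \emph{admissible} if, for
some $\mathsf a$, the $L^1$ and $L^\infty$ norms of $e^{\sqrt{|\xx|}}G(\xx)$ are
at most $\mathsf a$ and
\begin{equation}\label{det}
\big|\det\big[(u_i\cdot u'_j)\,G(\xi_i,\xi'_j)\big]_{i,j\le n}\big|\le\mathsf a^n
\end{equation}
for all $n$ and all unit vectors $u_i,u'_j$. By the Gram inequality, \eqref{det}
holds if $\hat G$ is integrable. By the Laplace expansion, sums of admissible
covariances are admissible. We denote by $\EE$ and $\EE^T$ the expectation and the
truncated expectation over $\zeta$, with covariance $G$, of functionals of
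$\psi+\zeta$.

In finite volume $\Lambda$ is a torus of periods $1\le\beta\le L\le\infty$. The
fields are antiperiodic in time and periodic, up to a phase, in space. A kernel
on the plane that is invariant under the periods defines a potential on
$\Lambda$, by restricting one of its points to a fundamental domain.

\begin{lemma}\label{step}
Let $G$ be admissible, let $r$ be large, and let each $A_i$ be a potential or a
pinned functional. Then, with $C$ depending only on $\mathsf a$,
\[
\|\EE^T(A_1;\dots;A_p)\|_{r/2}\le p!\,C^{p-1}\prod_i\|A_i\|_r,\qquad
\|\EE(A)-A\|_{r/2}\le Cr^{-2}\|A\|_r .
\]
If all the $A_i$ are potentials, the constant term is dropped. Otherwise the
result is pinned at the union of the pinning sets.

Suppose that the periodization of $G$ on $\Lambda$ also satisfies \eqref{det}.
Then the truncated expectation of potentials on $\Lambda$ is represented by kernels
on the plane which obey the same bounds. Their distance from the infinite volume
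kernels, in the norm $\|\cdot\|'$, obeys the first bound with an extra factor
$Ce^{-\sqrt\beta/C}$. All this remains true if $\sqrt{\,\cdot\,}$ is replaced by a
fixed multiple of it.
\end{lemma}

\begin{proof}
The Brydges--Battle--Federbush formula (see \cite{Le,GMR}) writes $\EE^T$ as a sum
over trees on $\{1,\dots,p\}$. Each line of the tree carries a factor $G$ joining
two legs. The other contracted legs form a determinant of the type \eqref{det},
averaged with a probability measure. If $A_i$ has $n$ legs and degree $d$ in the
tree, the choices for its legs contribute at most
$d!\binom nd(r/2+\sqrt{\mathsf a})^{n-d}\le d!\,r^n$. There are
$(p-2)!/\prod(d_i-1)!$ trees with given degrees, so the sum over trees gives
$p!\,C^{p-1}$. We integrate along the tree with the $L^1$ norm of $G$. If several
$A_i$ are pinned, we first remove lines, using the $L^\infty$ norm, until each
component contains exactly one of them. The weights multiply because the square
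root is subadditive. For the second bound, note that at least two legs are
contracted.

On $\Lambda$ we unfold the tree lines to the plane, so that only the entries of
the determinant are periodized. If the tree joining all the points is longer than
$\beta/2$, the change of weight gives the extra factor. Otherwise every entry
changes by $O(e^{-\sqrt\beta/C})$. We then interpolate linearly between the two
determinants, differentiate, and apply \eqref{det} to the minors.
\end{proof}

\subsection{Infrared integration}\label{IR}

Let $D_\w=-ik_0+\w v_Fk$ and $|\kk|^2=k_0^2+v_F^2k^2$. Let $\chi$ be a cutoff
function of $|\kk|$, of Gevrey class $3/2$, equal to $1$ for $|\kk|\le t_0/2$ and
to $0$ for $|\kk|\ge t_0$. We take $8t_0/v_F$ smaller than the distances of $2p_F$
and $4p_F$ from $2\pi\mathbb Z$. Define $\Phi$ by $\hat\Phi(\kk)=\chi(\kk/2)$.
The infrared fields satisfy $\Phi*\psi=\psi$, so we may \emph{smooth} any kernel
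by convolving each leg with $\Phi$. Local monomials are always understood to be
smoothed.

On scale $h\le0$, in rescaled variables, the integrand is $e^{-V}$ and the
covariance is
\begin{equation}\label{cov}
\frac{(1+z)\chi}{(1+z\chi)D_{h,\w}} ,
\end{equation}
where $z$ is a small parameter. In the \emph{Hubbard case}
$D_{h,\w}=-ik_0+\g^{-h}[\cos p_F-\cos(\w p_F+\g^hk)]=D_\w+O(\g^hk^2)$. In the
\emph{Dirac case} $D_{h,\w}=D_\w$. The potential $V$ has kernels with Fourier
support in $|\kk_i|\le2t_0$, and is invariant under:
\begin{itemize}
\item global $U(1)\times SU(2)$ transformations and time translations;
\item the lattice translation
$\psi^\e_{\xx,\w}\to e^{i\e\w p_F}\psi^\e_{\xx+(\g^h,0),\w}$;
\item the reflection $(x,\w)\to(-x,-\w)$;
\item complex conjugation combined with $\w\to-\w$.
\end{itemize}
Analyticity refers to the complexification of this space. By the choice of $t_0$,
the kernels with two or four legs are translation invariant and have
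$\sum_i\e_i\w_i=0$. The \emph{local part} of $V$ consists of the Taylor polynomials
at zero momentum of these two kernels, of order one and zero respectively. Put
$\rho_\w=\sum_s\psi^+_{\w,s}\psi^-_{\w,s}$ and
$\vec\s_\w=\psi^+_\w\vec\s\,\psi^-_\w$. By the symmetries, the local part is a real
combination of
\begin{gather*}
F_\nu=\sum_\w\int\rho_\w,\qquad F_z=\sum_{\w,s}\int\psi^+D_\w\psi^-,\qquad
F_\delta=\sum_{\w,s}\int\psi^+i\w\partial_x\psi^-,\\
F_1=-\frac12\int\vec\s_+\cdot\vec\s_-,\qquad F_2=\int\rho_+\rho_-,\qquad
F_4=\frac12\sum_\w\int\rho_\w^2 .
\end{gather*}
(The backward term of \cite{I} is our $F_1-\frac12F_2$.) We keep $V$ in the form
\[
V=\nu F_\nu+yF_1+y_2F_2+y_4F_4+y_\delta F_\delta+W,
\]
where $W$ has no local part. The \emph{state} is $X=(\nu,\vec v,Y)$, with
$\vec v=(y,y_2,y_4,y_\delta)$ and $Y=(W,z)$. In norms and Lipschitz constants,
each coupling is measured by the norm of the corresponding term ($zF_z$ for $z$),
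and the contributions are added.

One RG step is that of \cite[\S2.4]{I}. It consists of three operations.
\begin{enumerate}
\item Subtract $\chi(\g\kk)/D_{h,\w}$ from \eqref{cov}. The difference vanishes
near $\kk=0$ and is admissible. Integrate the corresponding field.
\item Apply the map $\SS$, which substitutes
$\psi_\xx\to\g^{-1/2}(\Phi*\psi)_{\xx/\g}$.
\item If $z'$ is the coefficient of $F_z$, move $z'\int\psi^+D_{h-1}\psi^-$ to the
measure and multiply the field by $(1+z')^{-1/2}$. This restores \eqref{cov},
with $z'$ and $h-1$.
\end{enumerate}
A change of variables shows that, with $C_*$ independent of $\g$ and $r$,
\begin{equation}\label{scal}
\|\SS A_n\|\le C_*^n\g^{2-n/2}\|A_n\|'\ \ \text{(potentials)},\qquad
\|\SS A_n\|\le C_*^n\g^{-n/2}\|A_n\|'\ \ \text{(pinned)} .
\end{equation}
Suppose the local part vanishes. Then we expand each factor
$\Phi(\xx_i/\g-\yy_i)$ around $\xx_i=\xx_1$, and gain $\g^{-1}$ for $n=4$ and
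$\g^{-2}$ for $n=2$. For large $\g$ these bounds also control the norm of radius
$2r$. This margin absorbs factors such as $n$, $2^n$ or $(1+z')^{-n/2}$.

A \emph{source} is a functional $O$ without constant term, pinned at one point and
multiplied by a nilpotent parameter. Its dimension is $\dd=1$ if it is even and
$\dd=1/2$ if it is odd. We write $O=(b,Q)$. The local part $b$ is the monomial
obtained by moving the legs of the kernel with $n=2\dd$ to the pinning point, and
$Q$ is the remainder. By Taylor expansion again, $Q$ gains a factor $\g^{-1}$ in
\eqref{scal} when $n=2\dd$.

\begin{proposition}\label{map}
Given $\theta$, choose $r$ large. On a small ball, the RG step is an analytic map
\[
X_{h-1}=\mathsf LX_h+\NN_h(X_h),\qquad
\mathsf L={\rm diag}(\g,1,\mathsf L_Y),\qquad\|\mathsf L_Y\|\le\g^{-3/4},
\]
with $\NN_h(0)=0$ and $\|D\NN_h\|\le\theta$. In the Dirac case $\NN_h=\NN$ is
independent of $h$, and $\NN(0,\vec v,0)=O(|\vec v|^2)$. In the Hubbard case
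$\|D\NN_h-D\NN\|\le C_0\theta\g^h$.

A source evolves by $O_{h-1}=\g^{-\dd}\mathsf T_hO_h$, where $\mathsf T_h$ is
within $\theta$ of ${\rm diag}(1,\mathsf L_Q)$ and $\|\mathsf L_Q\|\le\g^{-3/4}$.
The operator $\mathsf T_h$ is analytic in $X_h$, and its Hubbard and Dirac versions
differ by at most $C_0\theta\g^h$. Moreover:
\begin{itemize}
\item[{\rm(T)}] The linear part of $\NN_h$, and the value of
$\mathsf T_h-{\rm diag}(1,\mathsf L_Q)$ at $X_h=0$, strictly lower the number of legs.
\end{itemize}
\end{proposition}

\begin{proof}
The diagonal operators are the action of $\SS$, and their bounds follow from
\eqref{scal}. By Lemma \ref{step}, every other term either contains a
self-contraction, which removes legs and costs $O(r^{-2})$, or contains an
additional factor $X$. In the Dirac case the self-contractions of the local terms
vanish, or are constants, because the covariance is odd. The Hubbard and Dirac
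covariances differ by $\g^h$ times an admissible covariance. The Cauchy estimate
in the coefficient of the latter gives the two comparisons.
\end{proof}

We take $\theta$ so small that $1+C_0\theta\le\g^{1/100}$ for the constants $C_0$
met below. A \emph{bounded flow} is a trajectory with $\|X_h\|\le C\l$ for all
$h\le0$. Along it $\|O_h\|\le C\g^{(\dd-1/100)h}\|O_0\|$.

\subsection{The correlations}

Given several sources, let $O^S_h$ be the coefficient of the product of the
parameters of those in the set $S$, without its constant term. It is pinned at the
rescaled points of $S$. One step produces $O^S_{h-1}$ and a constant $c^S_h$. Both
are sums, over partitions $\{S_k\}$ of $S$, of truncated expectations of the
$O^{S_k}_h$ and of any number of potentials. The truncated correlation of the
sources in $S$ is $\sum_{h\le0}c^S_h$ plus a constant coming from the ultraviolet
integration. We say that the \emph{initial data are bounded} if these constants and
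the $O^S_0$ have bounded pinned norms.

Given $R$, define $h_R$ by $\g^{h_R}R\in[1,\g)$, and put $j=h-h_R$. Let
$m_j=\g^{2j}$ for $j\ge0$ and $m_j=\g^{j/3}$ for $j\le0$.

\begin{lemma}\label{corr}
Consider a bounded flow and at least two sources with bounded initial data, at
mutual distances at least $R$. If $\|O^i_h\|\le n_im_j$ with $n_i\le C$, their
truncated correlation is at most $C\prod_in_i+Ce^{-\sqrt R/C}$.

Let a second such system be given. Suppose that the two states, and the two
covariances of operation 1, differ by at most $\delta\g^{\max(j,0)}$, and that the
sources differ by at most $\delta n_im_j$. Then the two truncated correlations differ
by at most $C\delta\prod_in_i+Ce^{-\sqrt R/C}$.
\end{lemma}

\begin{proof}
If $|S|\ge2$, the pinning set has diameter at least $\g^j$. Passing to the norm
$\|\cdot\|'$ therefore gains $e^{-\frac12\g^{j/2}}$. By Lemma \ref{step} and
\eqref{scal},
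\begin{equation}\label{rec}
\|O^S_{h-1}\|\le e^{-\frac12\g^{j/2}}\Big[\g^{-2/5}\|O^S_h\|
+C\sum\prod_k\|O^{S_k}_h\|\Big],
\end{equation}
where the sum is over partitions with at least two blocks. The constant $c^S_h$ is
bounded by $C$ times the right side. The initial data with $|S|\ge2$ contribute
$O(e^{-\sqrt R/C})$. Apart from them, induction on $|S|$ gives
$\|O^S_h\|\le C\min(1,\g^{j/3})\prod_{i\in S}n_i$, and we can sum over $h$. The
differences obey the linearization of \eqref{rec}, with a forcing term equal to
$C\delta\g^{\max(j,0)}$ times its right side. The same induction applies.
\end{proof}

\begin{lemma}\label{phase}
Let $X_h$ be a bounded flow, and $X'_h$ a bounded Dirac flow with
$\|X_h-X'_h\|\le C\l\g^{h/2}$. Let $O'(b)$ be sources for the second flow, depending
linearly on a local monomial $b$, with initial norm at most $C_0|b|$ and initial
local part within $\theta|b|$ of $b$. For every source $O$ of the first flow there is
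a unique $b$ such that
\[
\|O_h-O'_h(b)\|=O(\g^{(\dd+1/4)h}).
\]
The implied constant and $|b|$ are at most $C\|O_0\|$.
\end{lemma}

\begin{proof}
Put $\Delta_h=\g^{-\dd h}(O_h-O'_h(b))$. Then
$\Delta_{h-1}=\mathsf T_h\Delta_h+(\mathsf T_h-\mathsf T'_h)\g^{-\dd h}O'_h(b)$, and
the last term is at most $C_0\theta|b|\g^{h/4}$. For a solution that is
$O(\g^{h/4})$, we sum the recursion for the local component from $-\infty$, and the
recursion for the other component from $0$. The resulting linear system is a
contraction in the norm $\sup_h\g^{-h/4}\|\Delta_h\|$. It gives the local component
of $\Delta_0$ as a linear function of $(O_0,b)$, of norm at most $C_0\theta$. This
must equal the local part of $O_0-O'_0(b)$, and that equation has a unique solution
$b$.
\end{proof}

\begin{lemma}\label{volume}
Let $X_h$ be a bounded flow. Suppose that on $\Lambda$ the initial state is
represented by kernels on the plane within $C\l e^{-\sqrt\beta/C}$ of $X_0$. Suppose
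also that the initial data of the sources are bounded, in the unweighted norms of
$\Lambda$, and converge as the periods diverge. Then, for large $\beta\le L$, the
correlations on $\Lambda$ are given by finitely many convergent RG steps. They have a
limit as $L\to\infty$, which converges as $\beta\to\infty$ to the correlations
defined above.
\end{lemma}

\begin{proof}
As long as $\g^h\beta\ge1$, Lemma \ref{step} gives
\[
\|X^\Lambda_{h-1}-X_{h-1}\|\le2\g\|X^\Lambda_h-X_h\|+C\l e^{-\sqrt{\g^h\beta}/C},
\]
and hence $\|X^\Lambda_h-X_h\|\le C\l e^{-\sqrt{\g^h\beta}/C}$. On the last such scale
the rescaled frequencies satisfy $|k_0|\ge\pi/\g$, so the remaining field can be
integrated in one step. For $L<\infty$ each step is an exact identity. Indeed the
infrared field has finitely many modes, and both sides are analytic in a parameter
multiplying $V$. For the sources we use \eqref{rec} without weights, which gives
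$|c^S_h|\le C\g^{h/3}$ uniformly in $\Lambda$. Each $c^S_h$ converges by dominated
convergence, and so does their sum.
\end{proof}

\subsection{The ultraviolet integration of the Hubbard model}\label{UVH}

Write $\bar\mu=\cos p_F+\nu$, and expand around the free gas with Fermi momentum $p_F$.
Pedra and Salmhofer \cite{PS} proved that the time ordered covariance of the free
lattice gas satisfies \eqref{det} with $\mathsf a=4$, for all $L$ and $\beta$. The
Dyson series is therefore a convergent Grassmann expansion with this covariance.

Subtract from the covariance its infrared part, which is $\chi/D_{0,\w}$ at each Fermi
point and satisfies the Gram bound. The remainder is bounded and decays like
$e^{-|\xx|^{2/3}/C}$, so it is admissible. Its finite volume version is its
periodization. We integrate it by Lemma \ref{step}, with sums over $x$ in place of
integrals and with a larger radius and weight. We then substitute \eqref{naive}, smooth
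with $\Phi$, and apply operation 3.

The result is a state $X_0(U,\nu)$, analytic near $0$. The initial data of fields and
of local bilinear operators are bounded, and the finite volume hypotheses of Lemma
\ref{volume} hold. The term linear in $\nu$ is $\nu F_\nu$. For $\nu=O(\l)$, the
kernels with at least six legs are $O(\l^2)$. Inserting \eqref{naive} in the
interaction gives
\begin{equation}\label{init}
(y,y_2,y_4)_0=\big(2\hat U(2p_F),\ 2\hat U(0)-\hat U(2p_F),\ 2\hat U(0)\big)+O(\l^2).
\end{equation}

\section{The Effective Model}

\subsection{Definition}

The effective model has parameters $\qq=(g_1,u_2,u_4,c-v_F)=O(\l)$. In this section,
``radial'' means a fixed function of $x_0^2+x^2/c^2$, up to normalization. The
covariance and the interaction are
\begin{gather*}
G^N_\w(\xx)=\frac{1-\varphi(\g^N\xx)}{2\pi(cx_0+i\w x)},\\
V=\iint w(\xx-\yy)\Big[-\frac{g_1}2\,\vec\s_+(\xx)\cdot\vec\s_-(\yy)
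+\frac12\sum_{\w,\w'}u_{\w\w'}\rho_\w(\xx)\rho_{\w'}(\yy)\Big],
\end{gather*}
with $u_{\w\w}=u_4$ and $u_{\w,-\w}=u_2$. The function $\varphi$ is radial, of Gevrey
class $3/2$, compactly supported, and equal to $1$ near $0$. We take
$w=\mathsf w*\mathsf w$, with $\mathsf w$ radial, smooth, compactly supported and of
integral $1$. On $\Lambda$ we use $\hat G^N$ at momenta that are antiperiodic in time.
We always let $N\to\infty$ first.

The essential difference from the model of \cite{II} is the $u_4$ term, which here
involves only the total densities $\rho_\w$. This makes the factorization exact. The
\emph{spin model} is the case $u_2=u_4=0$.

Sources are fields or local bilinears, smeared with bounded functions $f_i$ supported
in a fixed neighborhood of the pinning points. The \emph{standard source} $O'(b)$ is the
monomial $b$ smeared with a fixed smooth radial function of integral $1$.

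\begin{lemma}\label{UV}
In the limit $N\to\infty$ the effective model takes the Dirac form of \S\ref{IR}, with
an initial state $\bar X_0(\qq)$ having $\nu=0$. This state is analytic in
$(g_1,u_2,u_4)$, and reduces to $(c-v_F)F_\delta$ when they vanish. The maps
$\qq\mapsto\vec v_0-\qq$ and $\qq\mapsto Y_0$ have Lipschitz constants at most $\theta$
and $C_0$. The quartic components of $\vec v_0-\qq$, and the kernels with at least six
legs, are $O(|\qq|^2)$.

Sources at large mutual distances, at most two of them bilinear, have initial data
bounded by $C\prod_i\|f_i\|_\infty$. These data are analytic in $(g_1,u_2,u_4)$. The
finite volume hypotheses of Lemma \ref{volume} hold.
\end{lemma}

The proof is in Appendix \ref{app}. The model is translation invariant and conserves
the charge of each $\w$ separately. It is also invariant under $\xx\to-\xx$,
$\psi\to i\psi$. This last symmetry gives $\nu_h=0$ for all $h$, and makes the
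expectation of every local bilinear vanish.

\subsection{The flow of the running coupling constants}

Freeze $\vec v$, and let $Y^*(\vec v)=O(|\vec v|^2)$ be the fixed point of the
contraction $Y\mapsto\mathsf L_YY+\NN^Y(0,\vec v,Y)$. Put
$B(\vec v)=\NN^v(0,\vec v,Y^*(\vec v))$. Thus $B$ is the beta function computed with
Dirac propagators and with all running couplings equal. In the notation of \cite{I}, it
is the limit as $j\to-\infty$ of $\tilde\beta^{(j)}$ in infinite volume.

\begin{proposition}[{\cite[\S2.6 and App.~C]{I}, \cite{II}}]\label{beta}
For small $\vec v$,
\[
B(\vec v)=O(y^2),\qquad B_y(\vec v)=-ay^2+O(|\vec v|y^2),\qquad a=\frac{\log\g}{\pi v_F}.
\]
\end{proposition}

We need the consequences of this bound uniformly as $g_1\downarrow0$.

\begin{lemma}\label{flow}
If $g_1\ge0$, the flow of the effective model is bounded, and $y_h$ is comparable to
$g_1/(1+g_1|h|)$.
\end{lemma}

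\begin{proof}
We measure couplings in norm, which changes $a$ by a positive factor. Let $\mathcal I$
be the closed subspace of states invariant under separate $SU(2)$ rotations of the two
values of $\w$. It is preserved by the flow, $y$ vanishes on it, and
$Y^*(\vec v)\in\mathcal I$ if $y=0$. Put
\[
E=Y-Y^*(\vec v),\qquad e=\|E\|,\qquad e^\perp={\rm dist}(E,\mathcal I).
\]
The function $\NN(0,\vec v,Y^*+E)-\NN(0,\vec v,Y^*)$ vanishes at $E=0$. It belongs to
$\mathcal I$ when $y=0$ and $E\in\mathcal I$. Its distance from $\mathcal I$ is
therefore at most $\theta e^\perp+C|y|e$. Denoting the next scale by a prime,
Proposition \ref{beta} gives
\begin{align}
|\vec v\,'-\vec v|&\le Cy^2+\theta e,\label{f1}\\
|y'-y+ay^2|&\le C|\vec v|y^2+\theta e^\perp+C|y|e,\label{f2}\\
e'&\le2\g^{-3/4}e+C|\vec v|\,|\vec v\,'-\vec v|,\label{f3}\\
(e^\perp)'&\le2\g^{-3/4}e^\perp+C|y|e+C|\vec v|\,|y'-y|+C|y|\,|\vec v\,'-\vec v|.\label{f4}
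\end{align}
At $g_1=0$ the initial state is in $\mathcal I$. By Lemma \ref{UV},
$y_0=g_1(1+O(\l))$, $e_0\le C\l$ and $e^\perp_0\le C_0y_0$.

We prove by induction that $y_h\ge0$, $|\vec v_h|\le M\l$ and
\[
e_h\le e_0\g^{h/2}+M'\l y_h^2,\qquad e^\perp_h\le y_h(2C_0\g^{h/2}+M'\l y_h),
\]
with $M$ large and then $M'$ large. Under these bounds, \eqref{f2} reads
\[
y_{h-1}=y_h\big[1-ay_h(1+O(\l))+O(C_0\theta\g^{h/2})\big].
\]
Hence $y_{h-1}\ge y_h/2$, and \eqref{f3}, \eqref{f4} reproduce the bounds on $e$ and
$e^\perp$. The same recursion shows that $y_h$ is comparable to $y_0/(1+ay_0|h|)$, so
that $\sum_hy_h^2\le Cy_0$. Summing \eqref{f1}, we get $|\vec v_{h-1}|\le C\l$ with $C$
independent of $M$ and $M'$, if $\l_0$ is small. This closes the induction.
\end{proof}

\subsection{The spin model}

The $28$ local bilinears split into multiplets under spin rotations, the two charges,
and Euclidean rotations. We assign to each multiplet an exponent $\zeta$:
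\begin{itemize}
\item $\zeta=-3/2$ for the spin singlets in $\psi^\e_+\psi^{\e'}_-$;
\item $\zeta=1/2$ for the spin triplets in $\psi^\e_+\psi^{\e'}_-$;
\item $\zeta=0$ for $\rho_\w$, $\vec\s_\w$ and $\psi^\e_{\w,+}\psi^\e_{\w,-}$.
\end{itemize}
For the fields themselves we put $\zeta=0$.

\begin{lemma}\label{spin}
Let $g_1\ge0$ and $g=g_1/(\pi c)$. Consider sources as in Lemma \ref{UV}, at mutual
distances between $R$ and $MR$, and evaluate $\ell$ and $\RR$ at $|\xx|=R$. For standard
sources, each in one multiplet,
\[
\Big\la\prod_iO'(b_i)\Big\ra_{\rm spin}=\prod_i\big(Z_i\,\ell^{\zeta_i/2}\big)
\Big[\Big\la\prod_ib_i\Big\ra_{0,c}+O\big(\RR\,R^{-\sum_i\dd_i}\big)\Big],
\]
where $Z_i=1+O(\l)$ is a real constant depending only on the multiplet, and the $b_i$ are
Wick ordered. For arbitrary smearing functions the correlation is
$O(\ell^{1/2}R^{-\sum_i\dd_i}\prod_i\|f_i\|_\infty)$.
\end{lemma}

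\begin{proof}
A dilation of $x$ reduces us to $c=v_F$, and multiplies $g_1$ by $v_F/c$. The flow then
has two more symmetries. The first is rotation of $(x,v_Fx_0)$ by an angle $\phi$, with
$\psi^\e_\w$ multiplied by $e^{i\w\phi/2}$. It excludes $F_4$ and $F_\delta$. The second
is $\psi^\pm_{\w,s}\to s\psi^\mp_{\w,-s}$ for one value of $\w$. It fixes $\vec\s_\w$ and
reverses $\rho_\w$, so it excludes $F_2$. Thus $\vec v_h=(y_h,0,0,0)$.

Now \eqref{f1} and \eqref{f3} give $e_h\le C(g_1\g^{h/2}+y_h^3)$. By (T), the increment of
$y$ depends linearly on $E$ only through the kernels with at least six legs. These start
at $O(g_1^2)$, and their recursion is a contraction with a forcing term
$O(y_he_h+e_h^2+y_h^3)$. Therefore
\[
y_0=g_1+O(g_1^2),\qquad y_{h-1}=y_h-ay_h^2+O(y_h^3+g_1^2\g^{h/2}).
\]
For $g_1>0$ this gives $1/y_{h-1}-1/y_h=a+O(y_h+\g^{h/4})$, and so
\begin{equation}\label{yh}
g_1/y_h=1+ag_1|h|+O\big(g_1\log(2+g_1|h|)\big).
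\end{equation}

The multiplets are pairwise inequivalent. The local part of a standard source is
therefore a real number $\beta_h$ times the original monomial. By Proposition \ref{map},
the ratio $Q_h/\beta_h$ obeys a contracting recursion. Comparing it with the recursion at
frozen $y$, we get $Q_h/\beta_h=y_hQ^*+O(y_h^2+\g^{h/2})$ for a fixed $Q^*$. For the
kernels with more than $2\dd$ legs the error is $O(y_h^2+g_1\g^{h/2})$. By (T),
\begin{equation}\label{bh}
\g^{\dd}\beta_{h-1}/\beta_h=1+\tfrac12\zeta ay_h+O(y_h^2+g_1\g^{h/2}),
\end{equation}
where $\frac12\zeta a$ is, for now, the first order coefficient at frozen $y$.

We compute this coefficient, as in \cite[\S2.7]{I}. The first order graph replaces
$\psi^+_+T\psi^-_-$ by $\psi^+_+\sum_i\s^{(i)}T\s^{(i)}\psi^-_-$, times $-y/2$, times the
integral of $(2\pi)^{-2}|\kk|^{-2}$ over the integrated momenta. This integral grows by
$a/2$ per scale. The sum over $i$ is $3T$ for $T=1$ and $-T$ for traceless $T$. Hence
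$\zeta=-3/2$ and $\zeta=1/2$ in the two cases. The second symmetry above transfers these
values to the Cooper pairs. When both legs have the same $\w$, the integral is that of
$D_\w^{-2}$ and vanishes by rotation invariance. For a field there is only a tadpole,
which vanishes. So $\zeta$ has the stated values.

We have $y_h/y_{h-1}=1+ay_h+O(y_h^2+g_1\g^{h/4})$ and $\sum_{k\le h}y_k^2\le Cy_h$. Then
\eqref{bh} gives
\[
\beta_h=Z\g^{\dd h}(g_1/y_h)^{\zeta/2}\big[1+O(y_h+\g^{h/4})\big],\qquad Z=1+O(g_1).
\]
By \eqref{yh}, $\beta_{h_R}=Z\g^{\dd h_R}\ell^{\zeta/2}[1+O(\RR)]$; this is trivial if
$g_1=0$. Apply Lemma \ref{corr} to this system and to the flow $X=0$, with the local
sources $\beta_{h_R}\g^{\dd j}b_i$. The bounds above allow $n_i=C|\beta_{h_R}|$ and
$\delta=C(y_{h_R}+R^{-1/4})$. The second system gives the Wick rule with covariance
$\chi/D_\w$, whose Fourier transform is $[2\pi(v_Fx_0+i\w x)]^{-1}$ up to rapidly
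decreasing terms. This proves the first claim.

For the second, Lemma \ref{phase}, applied to two copies of the same flow, writes any
source as a standard source plus $O(\g^{(\dd+1/4)h})$. The first bound of Lemma
\ref{corr} then applies, with $n_i=CR^{-1/2}$ for fields and $n_i=C\ell^{1/4}R^{-1}$ for
bilinears.
\end{proof}

\subsection{Factorization of the charge}

Put $d_\w=-ip_0+\w cp$, and define $2\times2$ matrices, indexed by $\w$, by
$d={\rm diag}(d_\w)$ and
\begin{gather*}
\hat\Pi={\rm diag}\Big(-\frac{d_{-\w}}{2\pi c\,d_\w}\Big),\qquad
\hat\Pi^u=\hat\Pi(1+u\hat w\hat\Pi)^{-1},\\
\hat\GG=d^{-1}(1+u\hat w\hat\Pi)^{-1},\qquad
\hat\Gamma=d^{-1}u\hat w(1+\hat\Pi u\hat w)^{-1}d^{-1}.
\end{gather*}
Let $\Pi^u$ and $\GG$ be the inverse Fourier transforms, and let
$\Gamma(\xx)=(2\pi)^{-2}\int d\pp\,(\cos\pp\xx-1)\hat\Gamma(\pp)$.

\begin{lemma}\label{fact}
Let $g_1\ge0$. Let $\mathcal O$ be a product of fields $\psi^{\e_i}_{\yy_i,\w_i,s_i}$.
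Pairs of them may sit at the same point and form a bilinear from a multiplet other than
$\rho_\pm$. Then
\begin{equation}\label{facteq}
\big\la\mathcal O\,e^{\sum_\w\int J_\w\rho_\w}\big\ra=
\exp\Big\{\tfrac12(J,\Pi^uJ)-\sum_i\e_i(\GG*J)_{\w_i}(\yy_i)
+\sum_{i<j}\e_i\e_j\Gamma_{\w_i\w_j}(\yy_i-\yy_j)\Big\}\la\mathcal O\ra_{\rm spin}.
\end{equation}
The identity is meant order by order in $J$, for smoothly smeared sources as in Lemma
\ref{UV}.
\end{lemma}

\begin{proof}
Both sides vanish unless $\sum_{i:\w_i=\w}\e_i=0$ for each $\w$, so we assume this. We
first prove the identity on the cylinder $L=\infty$, $\beta<\infty$, as an identity of
power series in $(g_1,u_2,u_4)$. There the integrals over $p_0$ become sums, and the
covariance decays exponentially in $x$.

A Feynman graph is a product of fermion loops and open lines, integrated against a smooth
function made of the $w$'s and the test functions. Let $G_\w=d_\w^{-1}$ be the covariance
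without cutoff. Since $|\xx|^{-1}$ is locally in $L^{3/2}$, open lines and loops with at
least three vertices are locally integrable. They converge in $L^1_{\rm loc}$ as
$N\to\infty$. Loops with one vertex vanish. A loop with two vertices either joins two
distant sources, or converges to a multiple of ${\rm p.v.}\,G_\w^2$, since $\varphi$ is
radial. The function $G_\w^2-[2\pi(cx_0+i\w x)]^{-2}$ is holomorphic near $0$. It follows
that $2\,{\rm p.v.}\,G_\w^2$ has Fourier transform $\hat\Pi_{\w\w}$ for $\pp\ne0$. The
point $\pp=0$ has measure zero, because $L=\infty$.

We organize the graphs by regarding the $u$ interaction as the average of
$\exp\sum_\w\int A_\w\rho_\w$ over a formal Gaussian field $A$, with mean $J$ and
covariance $-uw$. Since $w=\mathsf w*\mathsf w$, it suffices to evaluate the graphs for
smooth compactly supported $A$. Let $\phi_\w$ be a bounded solution of
$d_\w\phi_\w=A_\w$. Then $G_\w A_\w G_\w=\phi_\w G_\w-G_\w\phi_\w$. Summing over all
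insertions of $A$ in a fermion line therefore replaces $G_\w(\xx-\yy)$ by
\begin{equation}\label{gauge}
e^{\phi_\w(\xx)}G_\w(\xx-\yy)e^{-\phi_\w(\yy)},\qquad \xx\ne\yy .
\end{equation}
The factors $e^{\pm\phi}$ cancel at every vertex $\vec\s_\w$. They leave
$e^{-\e_i\phi_{\w_i}(\yy_i)}$ for each field in $\mathcal O$. This accounts for all open
lines, and for all loops with at least two vertices other than $A$. In such a loop, the
terms containing $A$ are locally integrable, so an identity valid almost everywhere
suffices.

A loop with exactly one vertex other than $A$ vanishes, by the trace over the indices. A
loop with $n\ge3$ vertices, all of type $A$, contains the limit as $\yy\to\xx$ of the
term of order $n-1$ in \eqref{gauge}. This term is $O(|\xx-\yy|^{n-2})$, so the loop
vanishes. The loops with two vertices $A$ sum to $\exp\frac12(A,\Pi A)$.

Thus all the dependence on $A$ is in the factor
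$\exp\{\frac12(A,\Pi A)-\sum_i\e_i\phi_{\w_i}(\yy_i)\}$. With the weight
$\exp\frac12(A,\Pi A)$, the field $A$ has mean $(1+uw\Pi)^{-1}J$ and covariance
$-uw(1+\Pi uw)^{-1}$. Averaging, and using $d_\w(-\pp)=-d_\w(\pp)$ and neutrality, we
obtain \eqref{facteq} as an identity of power series.

Now multiply $(g_1,u_2,u_4)$ by $t\in[0,1]$. By Lemmas \ref{flow} and \ref{volume}, the
correlations of both models on the cylinder are given by finitely many analytic steps.
They are therefore analytic in a neighborhood of $[0,1]$. On the right side of
\eqref{facteq}, the exponential multiplies the test functions. Expanding it in a Fourier
series on their supports, we get an absolutely convergent sum of products of test
functions, to which Lemma \ref{UV} applies. So the identity holds at $t=1$. Finally let
$\beta\to\infty$. The correlations converge by Lemma \ref{volume}. By neutrality, the
exponent consists of Riemann sums of bounded functions, which also converge.
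\end{proof}

To evaluate the exponent, put $\tau_i=u_i/(2\pi c)$ and define
\begin{equation}\label{Kv}
v_\s=c,\qquad
v_\rho=c\sqrt{\frac{(1+\tau_4)^2-\tau_2^2}{(1-\tau_4)^2-\tau_2^2}},\qquad
K=\sqrt{\frac{(1-\tau_2)^2-\tau_4^2}{(1+\tau_2)^2-\tau_4^2}} .
\end{equation}
Replace $\hat w$ by $1$, and write $P=p_0^2+v_\rho^2p^2$. Then
$d_+d_-\det(1+\hat\Pi u)=-[(1-\tau_4)^2-\tau_2^2]P$, and inversion of the $2\times2$
matrices gives
\begin{gather}
\hat\Gamma_{+-}=-\frac{2\pi v_\rho}{P}\,\frac{K^{-1}-K}4,\qquad
\hat\Gamma_{\w\w}=\frac{\pi(v_\rho-c)}{d_\w(-ip_0+\w v_\rho p)}-\frac{2\pi v_\rho\eta}{P},
\label{Ghat}\\
\sum_{\w,\w'}\hat\Pi^u_{\w\w'}=\frac1{(1-\tau_2-\tau_4)^2}\,\frac{2K}{\pi v_\rho}\,
\frac{v_\rho^2p^2}{P}+{\rm const},\label{Pihat}\\
\sum_{\w'}\hat\GG_{\w\w'}(0,p_0)=\frac{1}{(1-\tau_2-\tau_4)(-ip_0)} .\label{Gvert}
\end{gather}
Away from $\pp=0$, the function $-2\pi v_\rho/P$ is the transform of $\log|z_\rho|$. The
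first term of $\hat\Gamma_{++}$ is the transform of $\frac12\log(z_\rho/z_\s)$, as one
checks by differentiating in $x$ and $x_0$. Since $\hat w=1+O(|\pp|^2)$ and $\hat w$
decreases rapidly,
\begin{equation}\label{Gas}
\Gamma_{\w\w'}(\xx)=\bar\Gamma_{\w\w'}(\xx)+c_{\w\w'}+O(|\xx|^{-1}),\qquad
\partial^k\Gamma=O(|\xx|^{-k})\quad(k\ge1).
\end{equation}
The constants $c_{\w\w'}$ are $O(\l)$. By reflection and conjugation they are real, and
$c_{++}=c_{--}$. In the same way $\GG$ and $\Pi^u$ agree, up to a relative error
$O(|\xx|^{-1})$, with the homogeneous functions obtained at $\hat w=1$.

\subsection{Fine tuning of the parameters}\label{tuning}

We want to define $\qq$ before knowing the sign of $g_1$. To this end we \emph{truncate}
the flows: in the argument of $\NN_h$ and $\NN$ we replace $\vec v$ by its image under a
fixed smooth map. This map is the identity near $0$, has derivative bounded by $C_0$, and
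takes values well inside the ball of Proposition \ref{map}. The truncated effective flow
$\bar X_h(\qq)$ exists for all $h$. It vanishes at $\qq=0$, and its Lipschitz constant in
$\qq$ is at most $C_0\g^{|h|/100}$.

\begin{lemma}\label{match}
There is a unique $(\nu,\qq)=O(\l)$ for which the truncated Hubbard flow satisfies
\begin{equation}\label{close}
\|X_h-\bar X_h(\qq)\|\le C\l\g^{h/2},\qquad h\le0 .
\end{equation}
It is continuous in $U$ and in $p_F$, and $(g_1,u_2,u_4)$ equals the right side of
\eqref{init}. If $g_1\ge0$, the truncation has no effect and both flows are bounded.
\end{lemma}

\begin{proof}
Put $\Delta_h=X_h-\bar X_h$ and $N_h=\NN_h(\bar X_h+\Delta_h)-\NN(\bar X_h)$. A solution
with \eqref{close} must satisfy
\begin{gather*}
\Delta^\nu_h=-\sum_{k\le h}\g^{k-h-1}N^\nu_k,\qquad
\Delta^v_h=-\sum_{k\le h}N^v_k,\\
\Delta^Y_h=\mathsf L_Y^{|h|}(Y_0-\bar Y_0)+\sum_{h<k\le0}\mathsf L_Y^{k-h-1}N^Y_k .
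\end{gather*}
We have $\|N_h\|\le C_0\theta(\|\Delta_h\|+\g^h\|\bar X_h\|)$. For fixed $(\nu,\qq)$, this
system is therefore a contraction in the norm $\sup_h\g^{-h/2}\|\Delta_h\|$. Its solution
has norm at most $C\l+C_0|(\nu,\qq)|$.

If $\qq$ is changed at fixed $\Delta$, then $N_h$ changes by at most
$(C\|\Delta_h\|+C_0\theta\g^h)$ times the change of $\bar X_h$. We estimate the change of
the solution in the weaker norm $\sup_h\g^{-h/4}\|\Delta_h\|$. It follows that
$(\Delta^\nu_0,\Delta^v_0)$ is Lipschitz in $(\nu,\qq)$, with constant $C_0\theta+C\l$.

It remains to impose that $(\Delta^\nu_0,\Delta^v_0)$ be the corresponding components of
$X_0(U,\nu)-\bar X_0(\qq)$. By \S\ref{UVH} and Lemma \ref{UV}, these components are
$(\nu,-\qq)$, plus an $O(\l)$ function of $U$, plus a function with small Lipschitz
constant. The contraction principle gives a unique solution, continuous in $U$.

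All bounds are locally uniform in $p_F$. Each step is continuous under pointwise
convergence of kernels that are bounded in norm. Hence, along a convergent sequence of
Fermi momenta, every limit point of $(\nu,\qq)$ satisfies \eqref{close}. Uniqueness gives
continuity in $p_F$.

By (T), the increments of the quartic couplings are linear only in the kernels with at
least six legs. These kernels start at $O(\l^2)$, and their recursion is a contraction
with a quadratic forcing term. Their difference between the two flows is therefore
$O(\l^2\g^{h/4})$, and so are the quartic components of $N_h$. Thus the quartic components
of $\Delta^v_0$ are $O(\l^2)$, which gives the values of $(g_1,u_2,u_4)$. The last claim
follows from Lemma \ref{flow} and \eqref{close}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{multi}}

Take $(\nu,\qq)$ from Lemma \ref{match}. Put $g=g_1/(\pi c)$, and define $K,v_\rho,v_\s$ by
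\eqref{Kv}. Expanding \eqref{Kv} gives \eqref{first}. Assume from now on that $g\ge0$. The
limiting correlations exist by Lemma \ref{volume}.

\subsection{Reduction to the effective model}\label{red}

Lemma \ref{phase} associates a standard source $O'(b)$ with every lattice field or local
bilinear operator. By uniqueness, this correspondence commutes with the symmetries listed
in \S\ref{IR}. It does not depend on the choice of the pinning point within a bounded
distance. Indeed, translating a smoothed kernel with $n$ legs by $O(\g^h)$ changes it by a
relative amount $O(n\g^h)$.

For $a^\e$ and for the densities $\rho^\alpha$, the symmetries force $b$ to be the local
expression given by \eqref{naive}, with each multiplet multiplied by a real number. These
numbers are invariant under $\w\to-\w$. They are $1+O(\l)$. To see this, note that by (T)
the increments of the local part are linear only in kernels with more than $2\dd$ legs, and
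these kernels are $O(\l)$. As in the proof of Lemma \ref{match}, the increments for the two
flows then differ by $O(\l\g^{h/4})$.

Apply Lemma \ref{corr} with $n_i=CR^{-\dd_i+1/100}$ and $\delta=CR^{-1/4}$. For two or three
operators at mutual distances at least $R$, the truncated lattice correlation equals that of
the associated standard sources, up to
\begin{equation}\label{err}
O\big(R^{-\sum_i\dd_i-1/5}\big).
\end{equation}

\subsection{Asymptotic behavior of the correlations}\label{asy}

We now use Lemma \ref{fact}. By \eqref{Gas}, on the supports of the smearing functions the
factor $\exp\sum\e_i\e_j\Gamma$ equals its value at the pinning points times $1+\Xi$. The
function $\Xi$ and all its derivatives are $O(1/R)$. Expand $\Xi$ in a Fourier series and use
the second bound of Lemma \ref{spin}. This shows that $\Xi$ contributes a relative error
$O(\ell^2/R)$.

So each correlation is the one given by Lemma \ref{spin}, multiplied by
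$\exp\sum\e_i\e_j\bar\Gamma$ and by a real constant $1+O(\l)$. For a monomial at $\xx$ and its
conjugate at ${\bf 0}$, \eqref{Gbar} gives the following factors. The last column is the
behavior in the spin model.
\[
\begin{array}{lll}
\psi^-_+ & e^{-\bar\Gamma_{++}}=(z_\s/z_\rho)^{1/2}|z_\rho|^{-\eta} & z_\s^{-1}\\[3pt]
\psi^+_+\psi^-_- & e^{-\bar\Gamma_{++}-\bar\Gamma_{--}+2\bar\Gamma_{+-}}=|z_\s||z_\rho|^{-K}
& \ell^{\zeta}|z_\s|^{-2}\\[3pt]
\psi^-_+\psi^-_- & e^{-\bar\Gamma_{++}-\bar\Gamma_{--}-2\bar\Gamma_{+-}}=|z_\s||z_\rho|^{-1/K}
& \ell^{\zeta}|z_\s|^{-2}\\[3pt]
\psi^-_{+,+}\psi^-_{+,-} & e^{-4\bar\Gamma_{++}}=(z_\s/z_\rho)^2|z_\rho|^{-4\eta} & z_\s^{-2}\\[3pt]
\vec\s_+ & 1 & z_\s^{-2}
\end{array}
\]
The case $\w=-$ follows by conjugation. Monomials whose charges are not opposite are
uncorrelated. The correlation of $\rho_\w$ and $\rho_{\w'}$ is $\Pi^u_{\w\w'}$, smeared. The
error \eqref{err} is absorbed in $\RR$, since all exponents are within $O(\l)$ of their free
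values. Taking the numerical prefactors from the Wick rule, we obtain
\eqref{S2}--\eqref{OTC}, except for the coefficients of the non oscillating terms in
\eqref{OC} and \eqref{OS}.

\subsection{The non oscillating terms}

Let $b_C$ and $b_S$ be the coefficients of $\rho_++\rho_-$ in $\rho^C$ and of
$\s^{(3)}_++\s^{(3)}_-$ in $\rho^{S_3}$. We fix them by the lattice conservation laws, as is
done for the charge in \cite{II}.

For $\rho=\rho^C$ or $\rho^{S_3}$ we have $[H,\rho_x]=-i(j_x-j_{x-1})$, with a local bilinear
current $j$. Let $\tilde\rho$ and $\tilde\jmath$ be the convolutions of $\rho$ and $j$ with the
three site filter whose Fourier transform is
\[
\frac{\cos p-\cos2p_F}{1-\cos2p_F} .
\]
This function is $1$ at $p=0$ and vanishes at $p=\pm2p_F$. By \S\ref{red}, the filter removes
the oscillating monomials from the associated sources and leaves the others unchanged.

Let $\yy=(0,R)$, and let $\alpha$ be smooth, compactly supported, equal to $1$ near $\yy$ and
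to $0$ near ${\bf 0}$. The conservation law and the anticommutation relations give, for fields
of spin $+$,
\begin{equation}\label{WI}
\sum_x\int dx_0\Big[\partial_0\alpha\,\la{\bf T}\tilde\rho_\xx;a^-_\yy a^+_{\bf 0}\ra
+i\nabla\alpha\,\la{\bf T}\tilde\jmath_\xx;a^-_\yy a^+_{\bf 0}\ra\Big]=S_2(\yy),
\end{equation}
where $\nabla$ is the forward lattice derivative. Take
$\alpha=\alpha_0(x_0/R)\alpha_1(x/MR)$. Here $\alpha_0$ vanishes near $(-\infty,0]$ and equals
$1$ near $1$, and $\alpha_1=1$ near $0$. All three points in \eqref{WI} are then at distances
comparable to $R$. Divide by $S_2(\yy)$ and let $R\to\infty$.

For the charge, \eqref{err} and \eqref{facteq} show that the insertion of $\rho_{\w'}$
multiplies the two-point function of $\psi_\w$ by
$\GG_{\w\w'}(\yy-\xx)-\GG_{\w\w'}(-\xx)$. After rescaling, this is $O(M^{-2})$ on the support of
$\nabla\alpha$. So the current term vanishes when we next let $M\to\infty$. By \eqref{Gvert},
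the integral over $x$ of the density term is $b_C/(1-\tau_2-\tau_4)$ for $0<x_0<R$, and $0$ for
$x_0>R$. Therefore
\[
b_C=1-\tau_2-\tau_4 .
\]
By \eqref{Pihat}, the non oscillating part of $\Omega_C$ is then the inverse transform of the
leading term in \eqref{susc}. This is $K\pi^{-2}\re z_\rho^{-2}$, as claimed in \eqref{OC}.

For the spin, the charge factor is the same in the three-point and two-point functions. By Lemma
\ref{spin}, their ratio tends to the free ratio times $b_SZ$, where $Z$ is the constant for
$\vec\s_\w$. The same argument gives $b_SZ=1$. This proves \eqref{OS}.

Finally, let $\tilde\Omega$ be the truncated correlation of $\tilde\rho^C$. It is bounded, and
\[
\tilde\Omega(\xx)=K\pi^{-2}\re z_\rho^{-2}+O(|\xx|^{-2-1/5}).
\]
Near $\pp=0$ its Fourier transform is therefore the leading term of \eqref{susc} plus a
continuous function. The sum $\sum_x\tilde\Omega(x,x_0)$ is independent of $x_0>0$, by the
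conservation law and the decay of the current correlation. It tends to $0$ as $x_0\to\infty$,
since $\int dx\,z_\rho^{-2}=0$. So it vanishes, and likewise for $x_0<0$. Hence the continuous
function vanishes at $p=0$. The filter tends to $1$ as $p\to0$, and \eqref{susc} follows. This
completes the proof of Theorem \ref{main}.\qed

\subsection{The higher Schwinger functions}

For many fields, the loss $R^{1/100}$ per field in \S\ref{red} must be avoided. In the effective
model, the local part of a standard field source is a number $\beta_h$ times the field. This
number is the same for all components, by symmetry. By Proposition \ref{map} and (T),
\[
\g^{1/2}\beta_{h-1}/\beta_h=1+O(\l),\qquad Q_h/\beta_h=O(\l+\g^{h/2}).
\]
Compare with the flow $X=0$ by Lemma \ref{corr}, with $\delta=C(\l+R^{-1/4})$. It follows that
the two-point function at distance $R$ is comparable to $\beta_{h_R}^2$. By \S\ref{asy},
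$|\beta_{h_R}|$ is then comparable to $R^{-(1+\eta)/2}$.

We can therefore repeat \S\ref{red} with $n_i=CR^{-(1+\eta)/2}$ and $\delta=CR^{-1/5}$, for any
number of fields. The argument of \S\ref{asy} is unchanged. For a configuration that is neutral
in each $\w$, the sum $\sum_{i<j}\e_i\e_j$ is $-n$ over pairs with equal $\w$, and $0$ over pairs
with opposite $\w$. So the constants in \eqref{Gas} contribute $e^{-nc_{++}}$, and the total
amplitude is the $n$-th power of the amplitude of $S_2$. This proves Theorem \ref{multi}.\qed

\appendix
\section{Proof of Lemma \ref{UV}}\label{app}

We adapt the argument of \cite{Le,M07,II}. The couplings may be complex here, and we denote their
size by $\l$. The radius, and the multiple of $\sqrt\St$ in the weight, may be taken as large as
we wish. The argument holds on the plane and on large $\Lambda$.

Let $\rho_\alpha=\psi T_\alpha\psi$ run over a basis of local bilinears. Write
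$V=\frac12\iint\rho_\alpha v_{\alpha\beta}\rho_\beta$, where $v$ is $O(\l)$ times $w$. Only
bilinears whose two fields have the same $\w$ occur in $V$. For $0\le k\le N$ let $G=G^N-G^k$ and
\[
\mathcal W(\psi,J)=\log\int P_G(d\zeta)\,\exp\Big(\int J_\alpha\rho_\alpha-V\Big)(\psi+\zeta).
\]
Let $W^{m,n}$ be the kernel with $m$ factors $J$ and $n$ legs. Let $|W^{m,n}|$ be its $L^1$ norm
with one point fixed, with the weight measured in the original units. By symmetry, $W^{1,0}=0$.
We claim that, for suitable small constants $\e_1$ and $r_J$,
\begin{equation}\label{UVb}
\sum_{m\ge0,\,n\ge2}r^nr_J^m\,\g^{k(m+n/2-2)}|W^{m,n}|\le\e_1 .
\end{equation}
Choose $\e_1$ so that Lemma \ref{step} applies to one rescaled slice $G^{k+1}-G^k$. Choose $r_J$ so
that the bare source term contributes $\e_1/4$. Then \eqref{UVb} holds for $k=N$.

Assume it for $k+1$, and integrate one slice. By Lemma \ref{step} and scaling, the terms with
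$m+n/2\ge3$ contribute at most $\e_1/4$, if $\g$ is large. Moreover $|W^{1,2}|$, $|W^{2,2}|$ and
$|W^{1,4}|$ are bounded by a constant. To improve the remaining terms we use Gaussian integration
by parts. Omitting signs and combinatorial constants, put
$\Theta=\psi+G*\partial_\psi\mathcal W$. Then
\[
\partial_\psi\mathcal W=\big[J+v*\partial_J\mathcal W+v*\partial_J\big]T\Theta,\qquad
\partial_J\mathcal W=\Theta T\Theta+{\rm tr}\big[T\,G*\partial_\psi^2\mathcal W*G\big].
\]
Write $\Sigma=W^{0,2}$. Comparing coefficients gives
\begin{align*}
\Sigma&=v\cdot GW^{1,2},\\
W^{1,2}&=(1+v*W^{2,0})\,T(1+G\Sigma)+v\cdot GW^{2,2},\\
W^{0,4}&=(v*W^{1,2})\,T(1+G\Sigma)+v\cdot GW^{1,4},\\
W^{2,0}&={\rm tr}\big[TG\,W^{1,2}G\big].
\end{align*}
In a term $v\cdot GW$, the lines $v$ and $G$ both join one external point to the kernel $W$. Such a
term has norm at most $C\|v\|_\infty\|G\|_1|W|$. The function $G$ has bounded support and
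$|G(\xx)|\le C/|\xx|$, so $\|G\|_1$ and $\|G\|_{3/2}$ are bounded. In particular $|\Sigma|\le C\l$.

Insert the second equation in the fourth, and put $\mathcal B={\rm tr}[TGTG]$. Every term other than
$\mathcal B$ and $\mathcal B*v*W^{2,0}$ contains a chain of three $G$'s. By Young's inequality this
chain is bounded by $\|G\|_{3/2}^3$. Bounding the line $v$ in $v\cdot GW^{2,2}$ by its supremum, we
obtain
\begin{equation}\label{W20}
|W^{2,0}-\mathcal B-\mathcal B*v*W^{2,0}|\le C\l\,(1+|v*W^{2,0}|).
\end{equation}
If one vertex of $\mathcal B$ is of the type occurring in $V$, then $\mathcal B$ is a multiple of
$G_\w^2$. This function has integral zero, by rotation covariance. Hence
\[
|\mathsf w*\mathcal B|\le C\int d\xx\,|\xx|\,|G_\w(\xx)|^2\le C .
\]
Restrict the first index of $W^{2,0}$ to that type, and let $\mathcal Y=|\mathsf w*W^{2,0}|$, which is
finite for finite $N$. Since $w=\mathsf w*\mathsf w$, \eqref{W20} gives
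$\mathcal Y\le C+C\l\mathcal Y$. So $\mathcal Y\le C$ and $|v*W^{2,0}|\le C\l$. The equations above now
show that $\Sigma$, $W^{1,2}-T$ and $W^{0,4}$ are $O(\l)$. This proves \eqref{UVb}.

The same estimates give $|W^{2,0}-\mathcal B|\le C\l$, and $\mathcal B$ has bounded support. This
controls two distant bilinear sources. Field sources $\eta$ are included through the identity
\[
\mathcal W(\psi,J,\eta)=(\eta,\psi)+(\eta,G\eta)+\mathcal W(\psi+G\eta,J).
\]
Since $G$ is integrable and has bounded support, the initial data are bounded by
$C\prod_i\|f_i\|_\infty$.

At $k=0$ the covariance $G^0$ remains. Its Fourier transform is $1/d_\w$ plus a smooth function near
$\kk=0$. Therefore
\[
\hat G^0_\w-\frac{\chi}{D_\w+(c-v_F)\w k\chi}
\]
is admissible, and we integrate it by Lemma \ref{step}. The subtracted covariance is that of
$\chi/D_\w$ with the extra potential $(c-v_F)F_\delta$. Smoothing and operation 3 give $\bar X_0(\qq)$.

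The bounds are uniform in $N$. Each Taylor coefficient of the smoothed kernels converges as
$N\to\infty$, by the analysis of single graphs in the second paragraph of the proof of Lemma
\ref{fact}. Because we have a margin in the weight and the radius, the kernels converge in norm and the
limit is analytic.

The dependence on $c$ enters through a dilation of $x$, a rescaling of the couplings, and the last
covariance. After smoothing, the derivative of the dilation costs a factor $Cn(1+\St)$, which the
margin absorbs. At first order in $(g_1,u_2,u_4)$, the potential is the bare interaction plus a two-leg
term, of relative norm $O(r^{-2})$. This gives the stated Lipschitz constants and second order bounds.

Finally, $G$ and $w$ have bounded support. So, up to order $\beta/C$ in the couplings, the kernels of
$\mathcal W$ on $\Lambda$ are exactly those of the plane, periodized. By the Cauchy estimate, the higher
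orders sum to $O(\l2^{-\beta/C})$. We lift them to the plane along shortest trees, averaging over ties,
which preserves norms and symmetries. The last integration is covered by the second part of Lemma
\ref{step}. This gives the finite volume hypotheses of Lemma \ref{volume}.\qed

\end{document}
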